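\documentclass[3p]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\p}{\partial}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\pOt}{{\partial\Omega_t}}
\newcommand{\Hp}{H^{1/2}(\pO)}
\newcommand{\Hm}{H^{-1/2}(\pO)}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the dynamical characterization of semilinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beck, Cox, Jones, Latushkin and Sukhtayev characterized the weak solutions of a semilinear elliptic equation by an evolution equation for their Cauchy data on a family of hypersurfaces shrinking to a point. We give a short proof of this result. The equivalence away from the point comes from one identity for the Laplacian, valid for all $H^1$ functions. The singularity at the point is removed using Green's second identity and one Gronwall estimate. The original statements leave three conditions on the nonlinear term implicit. We show that these cannot be omitted, and prove that they are necessary and sufficient.
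\end{abstract}

\begin{keyword}
semilinear equations \sep spatial dynamics \sep removable singularities
\MSC[2010] 35J67 \sep 35A24 \sep 35J25
\end{keyword}

\end{frontmatter}

\section{Introduction}

The equation $u_{xx}+F(u)=0$ becomes a planar dynamical system once $u_x$ is treated as a second unknown. On a cylinder $\bbR\times\Omega'$, the same substitution turns $\Delta u+F(u)=0$ into
\[
	u_x=v,\qquad v_x=-F(u)-\Delta_y u,
\]
an ill-posed evolution equation for the Cauchy data of $u$ on the cross-sections. This is the starting point of spatial dynamics \cite{K82,M86,PSS97}.

Beck, Cox, Jones, Latushkin and Sukhtayev \cite{BCJLS} replaced the cross-sections by the boundaries of domains $\Omega_t\subset\bbR^n$ that shrink to the origin as $t\to0$. Their main result has two parts. The first \cite[Theorem 3.6]{BCJLS} identifies weak solutions on a punctured domain with solutions of an evolution equation. The second \cite[Theorem 3.8]{BCJLS} describes, by their growth as $t\to0$, the solutions that extend across the origin. The proof passes through more than a dozen auxiliary results.

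In this paper we prove both parts, for the same domains, flows and function spaces, from two short lemmas. The first says that the rescaled flow is bounded in $C^2$. The second expresses the Laplacian of an arbitrary $H^1$ function in terms of its Cauchy data. Apart from these we use only textbook facts about Sobolev spaces and the interior regularity theorem for $\Delta$.

The statements in \cite{BCJLS} place no restriction on the nonlinearity, and in that generality three of their assertions are false. In each case we prove that the assertion holds if and only if an explicit condition on the nonlinear term does. Our theorems therefore contain every true instance of the original ones.

\subsection*{Outline of the paper}
Section \ref{sec:example} uses radial functions in $\bbR^3$ to explain the method and the three conditions. Section \ref{sec:results} contains the definitions, the theorems and a comparison with earlier work. The flow is estimated in Section \ref{sec:geo}, and the theorems are proved in Section \ref{sec:evolution}.

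\section{A motivating example: radial functions in $\bbR^3$}\label{sec:example}

Let $\Omega_t\subset\bbR^3$ be the ball of radius $t$, and let $u(x)=f(|x|)$ and $g=f'$. For $F=F(|x|,u)$, the equation $\Delta u+F=0$ on the punctured unit ball reads
\begin{equation}\label{radial}
	f'=g,\qquad g'=-F(t,f)-2t^{-1}g,\qquad 0<t<1.
\end{equation}
If we test the equation against a smooth function outside $\Omega_t$, Green's second identity leaves boundary terms of size $t^2(|f(t)|+|g(t)|)$. When these tend to zero, the equation holds across the origin in the sense of distributions, and elliptic regularity applies. The harmonic function $|x|^{-1}$ shows that it is not enough for them to be bounded.

The following examples show what has to be asked of the nonlinear term. In the first two $F=h(|x|)$, and we take $g(t)=-t^{-2}\int_0^t s^2h(s)\,ds$ and $f(t)=\int_0^tg(s)\,ds$.
\begin{enumerate}
	\item[(a)] Let $h$ be the indicator function of $(\frac12,\infty)$. Then $u$ is a weak solution on the unit ball, but $g$ is not differentiable at $t=\frac12$.
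	\item[(b)] Let $h(s)=(1-s)^{-1/2}$ for $s<1$, and $h(s)=0$ otherwise. Then $(f,g)$ is a smooth solution of \eqref{radial} that is continuous up to $t=1$, but $F$ is not square integrable near the unit sphere.
	\item[(c)] Let $F=u^5/4$. Then $(f,g)=(t^{-1/2},-\frac12t^{-3/2})$ solves \eqref{radial}, and $t^p|f|+t^{2-p}|g|$ is bounded for $p=\frac12$. However, $u=|x|^{-1/2}$ is not in $H^1$ near the origin.
\end{enumerate}
With the definitions recalled below, (a) and (b) contradict the two halves of \cite[Theorem 3.6]{BCJLS} as printed, and (c) contradicts the first half of \cite[Theorem 3.8]{BCJLS}. We will see that there are no other obstructions.

\section{Definitions and results}\label{sec:results}

We adopt the setting of \cite{BCJLS}. Let $n\geq2$, let $F\colon\bbR^n\times\bbR\to\bbR$ be a Borel function, and consider
\begin{equation}\label{PDE}
	\Delta u+F(x,u)=0.
\end{equation}

\begin{hypothesis}\label{hyp}
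The function $\psi\in C^3(\bbR^n,\bbR)$ is proper. Its only critical point is the origin, where $\psi$ vanishes and has positive definite Hessian.
\end{hypothesis}

We write $\Omega_t=\{\psi<t^2\}$, $\Omega_{a,b}=\{a^2<\psi<b^2\}$ and $\Omega=\Omega_1$, so that $\Omega_{0,T}=\Omega_T\setminus\{0\}$. Let $Z$ be any $C^2$ vector field on $\bbR^n\setminus\{0\}$ that satisfies $Z\cdot\nabla\psi=2\psi$ and agrees near the origin with
\begin{equation}\label{Zdef}
	x+\big(2\psi-x\cdot\nabla\psi\big)\frac{\nabla\psi}{|\nabla\psi|^2}.
\end{equation}
These are the fields used in \cite[Section 4.1]{BCJLS}; the field \eqref{Zdef} is itself an example. Let $\varphi_t$ be the flow of $Z$ at time $\log t$. We check in Section \ref{sec:field} that it is defined for all $t>0$ and maps $\Omega$ onto $\Omega_t$.

The unit normal and mean curvature of the level sets are $\nu=\nabla\psi/|\nabla\psi|$ and $H=\dv\nu$. The velocity of the flow is $X=Z/\sqrt\psi$, in the sense that $\p_t\varphi_t(y)=X(\varphi_t(y))$ for $y\in\pO$. It splits as
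\[
	X=\sigma\nu+\gamma,\qquad \sigma=2\sqrt\psi/|\nabla\psi|,\qquad \gamma\cdot\nu=0.
\]
For functions on $\pO$ we set $\sigma_t=\sigma\circ\varphi_t$, $H_t=H\circ\varphi_t$, $F_t(f)=F(\varphi_t,f)$ and
\[
	T_tf=\big[\gamma\cdot\nabla^{\pOt}(f\circ\varphi_t^{-1})\big]\circ\varphi_t,\qquad
	L_tf=\big[\dv^{\pOt}\big(\sigma\nabla^{\pOt}(f\circ\varphi_t^{-1})\big)\big]\circ\varphi_t,
\]
where $\nabla^{\pOt}$ and $\dv^{\pOt}$ are the tangential gradient and divergence. The evolution equation is
\begin{equation}\label{ODE}
	\frac{d}{dt}\begin{pmatrix}f\\g\end{pmatrix}=\cA_t\begin{pmatrix}f\\g\end{pmatrix}-\begin{pmatrix}0\\ \sigma_tF_t(f)\end{pmatrix},
	\qquad
	\cA_t=\begin{pmatrix}T_t&\sigma_t\\-L_t&T_t-\sigma_tH_t\end{pmatrix}.
\end{equation}
We study it in the spaces
\[
	\cH^\beta=H^{\beta+1/2}(\pO)\oplus H^{\beta-1/2}(\pO),\qquad \cH=\cH^0.
\]

\begin{definition}\label{def:ODE}
A \emph{solution} of \eqref{ODE} on $(0,T)$ is a pair with
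\[
	(f,g)\in C^0\big((0,T),\cH^1\big)\cap H^1_\loc\big((0,T),\cH\big)\cap C^0\big((0,T],\cH\big),\qquad
	F_t(f)\in L^2_\loc\big((0,T),L^2(\pO)\big),
\]
that satisfies \eqref{ODE} for almost every $t$. It is \emph{classical} if it belongs to $C^1((0,T),\cH)$ and satisfies \eqref{ODE} for every $t\in(0,T)$.
\end{definition}

The classical solutions are exactly the solutions of \cite[Definition 3.3]{BCJLS}. The next definition is unchanged from \cite{BCJLS}.

\begin{definition}\label{def:PDE}
A \emph{weak solution} of \eqref{PDE} on a bounded Lipschitz domain $U$ is a function $u\in H^1(U)$ such that $F(\cdot,u)\in L^2(U)$ and $\int_U\nabla u\cdot\nabla v=\int_UF(\cdot,u)v$ for all $v\in H^1_0(U)$. A weak solution on $\Omega_{0,T}$ is a function that is a weak solution on $\Omega_{a,T}$ for every $a\in(0,T)$.
\end{definition}

Weak solutions belong to $H^2_\loc$, so for $0<t<T$ their Cauchy data
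\[
	\Tr_tu=\big(u\circ\varphi_t,\ (\nu\cdot\nabla u)\circ\varphi_t\big)\big|_{\pO}
\]
are defined as Sobolev traces. In the other direction, the only function that can have Cauchy data $(f,g)$ is given by
\begin{equation}\label{udef}
	u(\varphi_t(y))=f(t)(y),\qquad y\in\pO.
\end{equation}
The first theorem concerns the punctured domain.

\begin{theorem}\label{thm:local}
Let $0<T<\infty$.
\begin{enumerate}
	\item[(i)] If $u$ is a weak solution of \eqref{PDE} on $\Omega_{0,T}$, then $(f,g)=\Tr_tu$ is a solution of \eqref{ODE} on $(0,T)$. It is classical if and only if
	\begin{equation}\label{condA}
		F_t(f)\in C^0\big((0,T),\Hm\big).
	\end{equation}
	\item[(ii)] Let $(f,g)$ be a solution of \eqref{ODE} on $(0,T)$, and define $u$ by \eqref{udef}. Then $u$ is a weak solution of \eqref{PDE} on $\Omega_{0,b}$ for every $b<T$, and $\Tr_tu=(f(t),g(t))$ for every $t\in(0,T)$. It is a weak solution on $\Omega_{0,T}$ if and only if
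	\begin{equation}\label{condB}
		F(\cdot,u)\in L^2(\Omega_{a,T})\quad\text{for all }a\in(0,T).
	\end{equation}
\end{enumerate}
\end{theorem}

The second theorem fills in the origin.

\begin{theorem}\label{thm:global}
Let $0<T<\infty$.
\begin{enumerate}
	\item[(i)] Let $(f,g)$ be a solution of \eqref{ODE} on $(0,T)$. Suppose that, as $t\to0$,
	\begin{equation}\label{pbound}
		t^p\|f(t)\|_{\Hp}+t^{n-p-1}\|g(t)\|_{\Hm}=\cO(1)\quad\text{for some }p\in(0,\tfrac n2),
	\end{equation}
	or, more generally, that
	\begin{equation}\label{flux}
		t^{n-1}\|(f(t),g(t))\|_{\cH}\to0.
	\end{equation}
	Then the function $u$ in \eqref{udef}, whose Cauchy data are $(f,g)$, is a weak solution of \eqref{PDE} on $\Omega_T$ if and only if
	\begin{equation}\label{condC}
		F(\cdot,u)\in L^2(\Omega_T).
	\end{equation}
	\item[(ii)] If $u$ is a weak solution of \eqref{PDE} on $\Omega_T$, then $(f,g)=\Tr_tu$ is a solution of \eqref{ODE} on $(0,T)$, classical if and only if \eqref{condA} holds, and
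	\begin{equation}\label{decay}
		t^\kappa\|(f(t),g(t))\|_{\cH}\to0\quad\text{as }t\to0.
	\end{equation}
	Here $\kappa=\frac n2-1$ if $n\geq3$, and $\kappa\in(0,1)$ is arbitrary if $n=2$.
\end{enumerate}
\end{theorem}

Condition \eqref{pbound} implies \eqref{flux} because $0<p<\frac n2\leq n-1$. For $n=2$ and $p\in(0,1)$, the choice $\kappa=\min(p,1-p)$ in \eqref{decay} gives $t^p\|f(t)\|_{\Hp}+t^{1-p}\|g(t)\|_{\Hm}\to0$, which is the planar estimate of \cite{BCJLS}.

\begin{rem}\label{rem:conditions}
Theorems 3.6 and 3.8 of \cite{BCJLS} assert the conclusions above without \eqref{condA}, \eqref{condB} and \eqref{condC}. These are the conditions that fail in examples (a), (b) and (c), respectively. They hold automatically when $F$ is continuous and $|F(x,z)|\leq C(1+|z|)$ for $x\in\overline\Omega_T$, as in the linear case with a continuous potential. Indeed, $f\in C^0((0,T],L^2(\pO))$, so $F_t(f)$ lies in the same space by dominated convergence. This gives \eqref{condA} and \eqref{condB}. Under \eqref{pbound}, formulas \eqref{volume} and \eqref{Jbound} below also give
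\[
	\int_{\Omega_T}F(\cdot,u)^2\leq C\int_0^Tt^{n-1}(1+t^{-2p})\,dt<\infty.
\]
For such $F$ the original statements thus hold exactly as printed.
\end{rem}

The system \eqref{ODE} and the field \eqref{Zdef} are due to \cite{BCJLS}. The equivalence has since served as the basis for constructing exponential dichotomies on radial domains, near the origin in \cite{BCJLS2} and near infinity in \cite{BGH}. Those papers quote it, and we know of no proof besides the original. For harmonic functions, the first row of \eqref{ODE} also appears in the work of Cristina and P\"aiv\"arinta \cite{CP}.

The proof in \cite{BCJLS} mollifies the boundary data uniformly in $t$, reconstructs $u$ in several stages, and uses the first variation of area to obtain the weak form of the equation. We replace these steps by Lemma \ref{lem:laplace}. For smooth functions that lemma is the familiar splitting of the Laplacian along a foliation with lapse $\sigma$ and shift $\gamma$, in the terminology of \cite{ADM}. The point is that it extends by continuity to $H^1$, where it gives both directions of the equivalence. Continuity in $t$ then follows from the equation and the trace theorem.

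At the origin, \cite{BCJLS} derives asymptotic expansions of the flow and the geometry in order to bound the energy of $u$. We only show that the equation holds across the origin in the sense of distributions. This is a classical way of treating isolated singularities (compare \cite{BL}), and it needs neither expansions nor an energy bound there. Three arguments are adapted from \cite{BCJLS}: the Gronwall estimate for $t^{-1}D\varphi_t$, which we extend to second derivatives; the use of Green's first identity, which we need only at the outer boundary; and the derivation of \eqref{decay} from the Sobolev and H\"older inequalities.

\section{Geometric preliminaries}\label{sec:geo}

\subsection{The vector field}\label{sec:field}

Since $\psi$ is proper and $n\geq2$, it tends either to $+\infty$ or to $-\infty$ at infinity. The second case would give a maximum, and hence a second critical point. Thus the origin is the unique global minimum of $\psi$. By nondegeneracy, $\sqrt\psi$ and $|\nabla\psi|$ are comparable to $|x|$ on bounded sets. In particular, $\sigma$ is bounded on bounded sets and $|x|\leq Ct$ on $\overline\Omega_t$ for $t\leq1$.

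Write $Z=x+R$. Near the origin $R=NW$, where $N=2\psi-x\cdot\nabla\psi$ and $W=\nabla\psi/|\nabla\psi|^2$. The function $N$ and its gradient vanish at $0$, and $D^2N=-(x\cdot\nabla)D^2\psi=\cO(|x|)$. Hence $D^kN=\cO(|x|^{3-k})$ for $k\leq2$. The chain rule gives $D^kW=\cO(|x|^{-1-k})$ for $k\leq2$, and therefore
\begin{equation}\label{Rbound}
	|D^kR(x)|\leq C|x|^{2-k},\qquad x\in\overline\Omega\setminus\{0\},\quad k=0,1,2.
\end{equation}
In particular, $Z$ extends to a $C^1$ field on $\bbR^n$ with $Z(0)=0$. From $Z\cdot\nabla\psi=2\psi$ we get $\psi(\varphi_t(x))=t^2\psi(x)$. Since $\psi$ is proper, the flow is complete, and $\varphi_t(\Omega)=\Omega_t$.

Away from the origin the flow is $C^2$, so $\Phi(t,y)=\varphi_t(y)$ is a $C^2$ diffeomorphism of $(0,\infty)\times\pO$ onto $\bbR^n\setminus\{0\}$. Let $d\mu_t$ and $d\mu$ be the surface measures on $\pOt$ and $\pO$, and let $J_t>0$ be the Jacobian of $\varphi_t\colon\pO\to\pOt$. The normal component of $\p_t\Phi$ is $\sigma_t$, so
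\begin{equation}\label{volume}
	dx=\sigma\,d\mu_t\,dt=\sigma_tJ_t\,d\mu\,dt.
\end{equation}

\subsection{Asymptotics}

The following lemma is all that we need to know about the flow as $t\to0$.

\begin{lemma}\label{lem:flow}
There is a constant $C$ such that, for $0<t\leq1$ and $w\in H^1(\Omega_t)$,
\begin{gather}
	\|\varphi_t\|_{C^1(\pO)}\leq Ct,\qquad \|J_t\|_{C^1(\pO)}\leq Ct^{n-1},\label{Jbound}\\
	\|w\circ\varphi_t\|_{\Hp}\leq Ct^{-n/2}\big(\|w\|_{L^2(\Omega_t)}+t\|\nabla w\|_{L^2(\Omega_t)}\big).\label{scaledtrace}
\end{gather}
\end{lemma}

\begin{proof}
The rescaled flow $\theta_t=t^{-1}\varphi_t$ satisfies $\p_t\theta_t=t^{-2}R(t\theta_t)$ and $\theta_1=\mathrm{id}$. Fix a point of $\overline\Omega\setminus\{0\}$, and put $M=D\theta_t$ and $B=t^{-1}DR(\varphi_t)$. Then
\[
	\p_tM=BM,\qquad \p_tM^{-1}=-M^{-1}B,\qquad \p_tD^2\theta_t=B\,D^2\theta_t+D^2R(\varphi_t)[M,M].
\]
Since $|\varphi_t|\leq Ct$, both $B$ and $D^2R(\varphi_t)$ are uniformly bounded, by \eqref{Rbound}. Gronwall's inequality on $[t,1]$ therefore bounds $M$, $M^{-1}$ and $D^2\theta_t$ uniformly.

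Now \eqref{Jbound} follows from $D\varphi_t=tM$ and $J_t=t^{n-1}|\det M|\,|(M^{-1})^{\top}\nu|$. For \eqref{scaledtrace}, apply the trace inequality $H^1(\Omega)\to\Hp$ to $w\circ\varphi_t$ and change variables, using $|D\varphi_t|\leq Ct$ and $|\det D\varphi_t|\geq ct^n$.
\end{proof}

\section{Evolution of the boundary data}\label{sec:evolution}

\subsection{Preliminary constructions}

The spaces $H^s(\pO)$ with $|s|\leq2$ form an interpolation scale, and multiplication by a $C^1$ function is bounded on them for $|s|\leq1$; see \cite[Chapter 3 and Appendix B]{M00}. We use two further standard facts.
\begin{enumerate}
	\item[(E)] \emph{Interior regularity} \cite[Theorem 8.12]{R91}. If $u$ is a distribution on an open set $U\subset\bbR^n$ and $\Delta u\in L^2_\loc(U)$, then $u\in H^2_\loc(U)$.
	\item[(T)] \emph{The trace theorem} \cite[Chapter 1, Theorem 3.1]{LM}. For a bounded interval $I$ and $\beta\in\{0,1\}$,
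	\[
		L^2(I,\cH^{\beta+1/2})\cap H^1(I,\cH^{\beta-1/2})\subset C^0(\overline I,\cH^\beta).
	\]
\end{enumerate}

In coordinates on $\pO$, the operator $T_t$ is of first order and $J_tL_t$ is of second order in divergence form. Their coefficients are built from $\sigma_t$, $\gamma\circ\varphi_t$ and $D\varphi_t$, so they are $C^1$ in $(t,y)$, as are $J_t$ and $H_t$. Hence
\begin{equation}\label{Amap}
	\cA_t\colon\cH^{\beta+1/2}\to\cH^{\beta-1/2}\quad\text{is bounded, and norm continuous in }t>0,
\end{equation}
for $\beta=0$ and $\beta=1$, where the Sobolev exponents are integers. By interpolation the same holds for $\beta=\frac12$.

Fix $0<a<b<\infty$, and let $I=(a,b)$ and $Q=I\times\pO$. The pullback $\widehat w=w\circ\Phi$ is an isomorphism $H^k(\Omega_{a,b})\to H^k(Q)$ for $k=0,1,2$. Because the density in \eqref{volume} is positive and $C^1$, the pullback extends to an isomorphism for $k=-1$, defined by $\langle\widehat w,\sigma_tJ_t\widehat v\rangle=\langle w,v\rangle$ for $v\in H^1_0(\Omega_{a,b})$. We identify functions on $Q$ with functions of $t$ taking values in spaces on $\pO$. The two meanings of the weak $t$-derivative agree, since products $\eta(t)\zeta(y)$ span a dense subspace of $H^1_0(Q)$.

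\begin{lemma}\label{lem:laplace}
Let $u\in H^1(\Omega_{a,b})$, and put $f=\widehat u$ and $g=\widehat{\nu\cdot\nabla u}$. Then, in $H^{-1}(Q)\oplus H^{-1}(Q)$,
\begin{equation}\label{identity}
	\p_t\begin{pmatrix}f\\g\end{pmatrix}=\cA_t\begin{pmatrix}f\\g\end{pmatrix}+\begin{pmatrix}0\\ \sigma_t\widehat{\Delta u}\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
The map $u\mapsto(f,g)$ is bounded from $H^1(\Omega_{a,b})$ to $H^1(Q)\oplus L^2(Q)$. By \eqref{Amap} with $\beta=0$, every term of \eqref{identity} is therefore a bounded linear map of $u$ into $H^{-1}(Q)\oplus H^{-1}(Q)$. By density we may assume that $u$ is smooth.

For any $C^1$ function $w$, the chain rule and $X=\gamma+\sigma\nu$ give
\begin{equation}\label{chain}
	\p_t\widehat w=T_t\widehat w+\sigma_t\,\widehat{\nu\cdot\nabla w}.
\end{equation}
Taking $w=u$ gives the first row. For the second, write $\nabla u=Y+u_\nu\nu$, where $u_\nu=\nu\cdot\nabla u$ and $Y=\nabla^{\pOt}u$. Then
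\begin{equation}\label{split}
	\sigma\Delta u=\sigma\dv Y+\sigma\,\nu\cdot\nabla u_\nu+\sigma Hu_\nu.
\end{equation}
Since $Y$ is tangential, \eqref{volume} shows that for $v\in C_c^\infty(\Omega_{a,b})$
\[
	\int v\dv Y\,dx=-\int_a^b\!\!\int_{\pOt}\sigma Y\cdot\nabla^{\pOt}v\,d\mu_t\,dt=\int v\,\sigma^{-1}\dv^{\pOt}(\sigma Y)\,dx.
\]
Thus the first term on the right of \eqref{split} pulls back to $L_tf$. The second pulls back to $\p_tg-T_tg$, by \eqref{chain} with $w=u_\nu$, and the third to $\sigma_tH_tg$. This is the second row.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

(i) Let $u$ be a weak solution on $\Omega_{0,T}$, and define $z=(f,g)$ as in Lemma \ref{lem:laplace}. Since $\widehat{\Delta u}=-F_t(f)$, the identity \eqref{identity} is the equation \eqref{ODE}. Its forcing term $(0,\sigma_tF_t(f))$ lies in $L^2((a,T),\cH^{1/2})$ for every $a>0$.

We know that $u\in H^1(\Omega_{a,T})$, and (E) gives $u\in H^2(\Omega_{a,b})$ for $b<T$. Hence
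\[
	z\in L^2(I,\cH^{\beta+1/2})\quad\text{for }\beta=0,\ I=(a,T),\quad\text{and for }\beta=1,\ I=(a,b).
\]
In both cases \eqref{ODE} and \eqref{Amap} give $z'\in L^2(I,\cH^{\beta-1/2})$, so $z\in C^0(\overline I,\cH^\beta)$ by (T). As $\cH^{1/2}\subset\cH$, this is all the regularity required in Definition \ref{def:ODE}. For $t<T$ the value of this continuous representative is the Sobolev trace of $z$ on $\{t\}\times\pO$, which is $\Tr_tu$.

Finally, $\cA_tz$ belongs to $C^0((0,T),\cH)$, by \eqref{Amap} with $\beta=\frac12$. So $z$ is classical if and only if $\sigma_tF_t(f)$ is continuous in $\Hm$. This is equivalent to \eqref{condA}, because $\sigma_t$ is positive and $C^1$.

(ii) Let $(f,g)$ be a solution, and let $0<a<b<T$. Then $f\in H^1(Q)$, so $u\in H^1(\Omega_{a,b})$ and Lemma \ref{lem:laplace} applies. Comparing the first rows of \eqref{ODE} and \eqref{identity} gives $g=\widehat{\nu\cdot\nabla u}$. Comparing the second rows then gives $-\Delta u=F(\cdot,u)\in L^2(\Omega_{a,b})$. Thus $u$ is a weak solution on $\Omega_{0,b}$. By (i), $\Tr_tu$ is continuous in $t$. It equals $(f(t),g(t))$ for almost every $t$, and hence for every $t<T$.

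Condition \eqref{condB} is necessary by Definition \ref{def:PDE}. Suppose that it holds. Since $(f,g)\in C^0([a,T],\cH)$, we have $u\in L^2(\Omega_{a,T})$. By (E) we may apply Green's first identity on $\Omega_{a,b}$, obtaining
\[
	\int_{\Omega_{a,b}}|\nabla u|^2=\int_{\Omega_{a,b}}F(\cdot,u)\,u+\bigg[\int_\pO f(t)g(t)J_t\,d\mu\bigg]_{t=a}^{t=b}.
\]
The boundary integrals are at most $C\|J_t\|_{C^1(\pO)}\|(f(t),g(t))\|_\cH^2$ in absolute value, so the right-hand side stays bounded as $b\to T$. Therefore $u\in H^1(\Omega_{a,T})$. As $C_c^\infty$ is dense in $H^1_0$, it is a weak solution there. \qed

\subsection{Proof of Theorem \ref{thm:global}}

(i) Condition \eqref{condC} is necessary by Definition \ref{def:PDE}. Suppose that it holds, along with \eqref{flux}. By Theorem \ref{thm:local}, $u$ is a weak solution on $\Omega_{0,T}$ with Cauchy data $(f,g)$. It is integrable near the origin, because \eqref{volume} and \eqref{Jbound} give, for small $\delta$,
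\[
	\int_{\Omega_\delta}|u|\leq C\int_0^\delta t^{n-1}\|f(t)\|_{L^2(\pO)}\,dt<\infty.
\]
For $v\in C_c^\infty(\Omega_T)$, Green's second identity gives
\[
	\int_{\Omega_{t,T}}\big(u\,\Delta v+F(\cdot,u)\,v\big)=\int_\pO\big(g(t)\,(v\circ\varphi_t)-f(t)\,(\nu\cdot\nabla v)\circ\varphi_t\big)J_t\,d\mu.
\]
By \eqref{Jbound}, the function $(v\circ\varphi_t)J_t$ is $\cO(t^{n-1})$ in $C^1(\pO)$, and hence in $\Hp$. The function $((\nu\cdot\nabla v)\circ\varphi_t)J_t$ is $\cO(t^{n-1})$ in $L^\infty(\pO)$. The right-hand side is therefore $\cO\big(t^{n-1}\|(f(t),g(t))\|_\cH\big)$, which tends to zero.

It follows that $-\Delta u=F(\cdot,u)$ in the sense of distributions on all of $\Omega_T$, so $u\in H^2_\loc(\Omega_T)$ by (E). Since also $u\in H^1(\Omega_{a,T})$ for $a>0$, we conclude that $u\in H^1(\Omega_T)$ and that $u$ is a weak solution on $\Omega_T$.

(ii) A weak solution on $\Omega_T$ is also one on $\Omega_{0,T}$, so by Theorem \ref{thm:local} only \eqref{decay} remains to be proved. Fix $0<\delta<\min(1,T)$, and let $w$ be any of $u,\p_1u,\dots,\p_nu$. By (E), $w\in H^1(\Omega_\delta)$. Put $q=n/\kappa$, so that $q=2n/(n-2)$ if $n\geq3$, and $2<q<\infty$ if $n=2$. The Sobolev embedding gives $w\in L^q(\Omega_\delta)$. Since $|\Omega_t|\leq Ct^n$, H\"older's inequality gives $\|w\|_{L^2(\Omega_t)}\leq Ct^{n/2-\kappa}\|w\|_{L^q(\Omega_t)}$ for $t<\delta$. Using \eqref{scaledtrace} and $\kappa\geq\frac n2-1$, we find that
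\[
	t^\kappa\|w\circ\varphi_t\|_{\Hp}\leq C\big(\|w\|_{L^q(\Omega_t)}+\|\nabla w\|_{L^2(\Omega_t)}\big)\to0\quad\text{as }t\to0.
\]
The choice $w=u$ gives the estimate for $f$. The choices $w=\p_ju$ give the estimate for $g$, because
\[
	\|g(t)\|_{\Hm}\leq C\|g(t)\|_{L^2(\pO)}\leq C\sum_{j=1}^n\|(\p_ju)\circ\varphi_t\|_{\Hp}.
\]
This completes the proof. \qed

\end{document}
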